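\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\HW}{\mathsf H}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
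\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Good reduction of Kummer surfaces in the supersingular case]
{A good reduction criterion for Kummer surfaces with supersingular reduction in residue characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If an abelian surface over a discrete valuation field $K$ has supersingular reduction in characteristic $2$, its Kummer surface is known to acquire good reduction over some finite extension. When does it have good reduction over $K$ itself, and when can the model be a scheme?
We answer both questions by necessary and sufficient conditions, which also cover the Kummer surfaces of $2$-coverings.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cO$ is a Henselian discrete valuation ring with maximal ideal $\fp=(\varpi)$. Its fraction field $K$ has characteristic $0$, its residue field $k$ is perfect of characteristic $2$, and $\Gamma=\Gal(\overline K/K)$.
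A \emph{smooth model} of a surface over $K$ is a smooth proper algebraic space over $\cO$ having that surface as generic fiber.
The surface has \emph{good reduction} if it has a smooth model, and \emph{potential good reduction} if it has one after a finite extension of $K$.

Let $A$ be an abelian surface over $K$. If its Kummer surface $\Km(A)$ has good reduction, then so does a quadratic twist of $A$, and twisting does not change $\Km(A)$ (see \cite{LS}). So we assume that $A$ extends to an abelian scheme $\cA$ over $\cO$.
Lazda and Skorobogatov \cite[Theorems 2 and 3]{LS} settled the case where $\cA_k$ is not supersingular. If $\cA_k$ is ordinary, $\Km(A)$ has good reduction exactly when the connected--\'etale sequence of $\cA[2]$ splits. If $\cA_k$ has $2$-rank $1$, the condition is that all points of $A[2]$ are rational. In both cases the model can be taken to be a scheme.

If $\cA_k$ is supersingular, then $\cA_k/\{\pm1\}$ is a rational surface and their method does not apply.
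Matsumoto \cite[Theorem 1.2]{Mat23} proved that $\Km(A)$ nevertheless has potential good reduction. His model is an algebraic space, produced by the minimal model program over an unspecified extension of $K$. This leaves the following.

\begin{ques}
Suppose $\cA_k$ is supersingular.
\begin{enumerate}
\item When does $\Km(A)$ have good reduction over $K$?
\item When does it have a smooth model that is a scheme?
\end{enumerate}
\end{ques}

The first question is recorded as open in \cite[Section 1]{Zhao}. We answer both.
From now on $\cA_k$ is supersingular. Put
\[ V=A[2](\overline K),\qquad N=\NS(\cA_{\overline k}). \]
Thus $N$ is a lattice of rank $6$ containing $\NS(A)$ and $\NS(\cA_k)$. The answer involves two invariants of $\cA$, both determined by its formal group and its special fiber.

The first is a $\Gamma$-submodule $V_0\subset V$ of order $1$, $4$, $8$ or $16$. It consists of the $2$-torsion points in the interior of a certain polydisc, which is found by at most two explicit rescalings of the formal group (Definition \ref{def:V0}).

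The second is a lattice $Q\subset N\otimes\bQ$. Modulo $2$, multiplication by $2$ on the formal group has the form $w\mapsto \HW w^{(2)}+\cdots$, where $(u,v)^{(q)}=(u^q,v^q)$ and $\HW$ is the Hasse--Witt matrix. Let $c$ generate the ideal spanned by $2$ and the entries of $\HW$. We have $|c|<1$ if and only if $\cA_k$ is superspecial. We call $\cA$ \emph{exceptional} if $|2|^{2/3}<|c|<1$ and the semilinear endomorphism of $\Lie(\cA_{\overline k})$ given by $c^{-1}\HW$ is nilpotent, with kernel tangent to an elliptic curve $E\subset\cA_{\overline k}$. Writing $N^\vee$ for the dual lattice, we set
\[
Q=\begin{cases} N^\vee+\bZ\cdot\frac12[E] & \text{if $\cA$ is exceptional},\\ N^\vee&\text{otherwise}.\end{cases}
\]

Finally, let $T$ be a torsor under $A[2]$, viewed as a $\Gamma$-set with $16$ elements. The $2$-covering $A_T=(A\times T)/A[2]$ carries an involution with fixed locus $T$, and $\Km(A_T)$ denotes the minimal resolution of the quotient. For $T=V$ this is $\Km(A)$.

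\begin{thm}\label{thm:main}
Let $X=\Km(A_T)$, and consider the following conditions.
\begin{itemize}
\item[(a)] The inertia group acts trivially on $T$.
\item[(b)] For every $V_0$-orbit $P\subset T$, the stabilizer of $P$ in $\Gamma$ fixes a point of $P$, and it fixes all points of $P$ if $\#V_0\geq8$.
\item[(c)] No $r\in Q$ with $r^2=-1$ is orthogonal to $\NS(\cA_k)$.
\item[(c$'$)] No $r\in Q$ with $r^2=-1$ is orthogonal to $\NS(A)$.
\end{itemize}
Then:
\begin{enumerate}
\item $X$ has good reduction over $K$ if and only if \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\item $X$ has a smooth model that is a scheme if and only if \textup{(a)}, \textup{(b)} and \textup{(c$'$)} hold. In that case it has a smooth projective model.
\end{enumerate}
\end{thm}

In particular, $X$ has good reduction as soon as $\Gamma$ acts trivially on $T$ and $N$. This gives Matsumoto's theorem with an explicit field extension. For the trivial torsor the criterion reads as follows.

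\begin{cor}\label{cor:untwisted}
$\Km(A)$ has good reduction over $K$ if and only if \textup{(c)} holds and
\begin{itemize}
\item $V$ is unramified, when $\#V_0=1$;
\item $V$ is unramified and $V_0$ is a direct summand of the $\Gamma$-module $V$, when $\#V_0=4$;
\item $\Gamma$ acts trivially on $V$, when $\#V_0\geq 8$.
\end{itemize}
\end{cor}

So $V_0$ plays the role that the connected part of $\cA[2]$ plays in \cite{LS}. Conditions (c) and (c$'$) have no counterpart there, and they often fail.

\begin{cor}\label{cor:negative}
Let $X=\Km(A_T)$.
\begin{enumerate}
\item If $\bF_4\not\subset k$, then $X$ does not have good reduction over $K$.
\item Suppose that $\NS(A_{\overline K})=\bZ h$, and that $h^2<44$ (for instance, $h$ is a principal polarization). Then $X$ has no smooth scheme model over any finite extension of $K$. If $\cA_k$ is not superspecial, $h^2<140$ suffices.
\end{enumerate}
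\end{cor}

The first K3 surfaces with good reduction but no smooth scheme model were found in \cite[Section 5.2]{Mat15}.

Here is an outline of the proof. In Section \ref{sec:K3} we express the existence of smooth models of a K3 surface in terms of the roots in the Picard lattice of its potential reduction. For algebraic spaces this is a reformulation of results of Liedtke--Matsumoto \cite{LM} and Chiarellotto--Lazda--Liedtke \cite{CLL}; for schemes a further argument is needed. In Section \ref{sec:proof} we construct the potential reduction of $X$ and locate its roots inside the cohomology of $X$.

The weights used in our rescalings, and the shape of the resulting equations, come from \cite[Section 4]{Mat23}. The surfaces they define are the inseparable Kummer surfaces of \cite{Mat24}, where the additive group structure on their coverings and the associated lattices are studied. We rescale the whole formal group law rather than only the inversion, and we replace the minimal model program by a degree count (Proposition \ref{prop:compactify}). As a result, our proof does not use the main theorem of \cite{Mat23}.

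\section{Preliminaries}

We fix an odd prime $l$, and write $H^2(X)$ for the second \'etale cohomology, with coefficients in $\bQ_l(1)$, of the base change of a variety $X$ to the algebraic closure. A \emph{root} of a lattice is a vector of square $-2$. Root lattices are negative definite, and $\Lambda(n)$ is the lattice $\Lambda$ with its form multiplied by $n$. An \emph{RDP K3 surface} is a projective surface with at most rational double points whose minimal resolution is a K3 surface. Elliptic curves on abelian surfaces are understood to pass through the origin.

In this section $k$ is algebraically closed.

\subsection{Specialization of divisor classes}

If $\cX$ is smooth and proper over $\cO$, we identify $H^2(\cX_k)$ with $H^2(\cX_K)$. If $\cZ$ is only proper, proper base change still gives a map $H^2(\cZ_k)\to H^2(\cZ_K)$. We write $c(\cL)$ for the image of the Chern class of a line bundle $\cL$ on $\cZ_k$.

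\begin{lem}\label{lem:sp}
Let $\cX$ and $\cX'$ be smooth models of surfaces.
\begin{enumerate}
\item Let $\cZ$ be a flat projective $\cO$-scheme of relative dimension $2$, with $[\cZ_k]=\sum m_i[Z_i]$, and let $g\colon\cZ\to\cX$ be a morphism. For a line bundle $\cL$ on $\cZ_k$, the class $g_*c(\cL)$ is that of the divisor $\sum m_i\,g_*(c_1(\cL)\cap[Z_i])$ on $\cX_k$.
\item If $\pi\colon\cX'_K\dashrightarrow\cX_K$ is a dominant rational map, then $\pi_*\NS(\cX'_k)\subset\NS(\cX_k)$ and $\pi^*\NS(\cX_k)\subset\NS(\cX'_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The products of the two classes with $\eta\in H^2(\cX_k)$ are the degrees of $c_1(\cL)\cup g^*\eta$ on the two fibers of $\cZ$. These agree, since the trace map of a flat morphism commutes with base change \cite[XVIII, Th\'eor\`eme 2.9]{SGA4}.

(2) By Chow's lemma, the closure of the graph of $\pi$ in $\cX'\times\cX$ is birationally dominated by a flat projective scheme $\cZ$. Apply (1) to its two projections.
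\end{proof}

\subsection{Supersingular abelian surfaces in characteristic $2$}\label{subsec:lattices}

Let $U$ be the hyperbolic plane, and put $\Lambda_1=U\oplus D_4$ and $\Lambda_2=U(2)\oplus D_4$. Their discriminants are $-4$ and $-16$. Since $D_4^\vee(2)\cong D_4$, we have $\Lambda_1^\vee(2)\cong\Lambda_2$ and $\Lambda_2^\vee(2)\cong\Lambda_1$. The vectors of $D_4^\vee\setminus D_4$ have odd square, so
\begin{equation}\label{eq:maximal}
\text{every even sublattice of $\Lambda_1^\vee$ is contained in $\Lambda_1$.}
\end{equation}

Let $\Delta_1$ be the graph obtained from $\tilde D_4$ by attaching a new vertex to a leaf. Let $\Delta_2$ be the star with center $C_0$ and leaves $C_1,\dots,C_5$. Six roots with intersection graph $\Delta_i$ span $\Lambda_i$. For $\Delta_1$ this is clear. For $\Delta_2$, the vectors
\begin{equation}\label{eq:Ei}
E_i=2C_0+C_1+\dots+C_5-C_i\qquad(1\leq i\leq5)
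\end{equation}
satisfy $E_i\cdot C_j=2\delta_{ij}$ for $0\le j\le 5$, so $E_4,E_5$ span a copy of $U(2)$ complementary to $\langle C_0,\dots,C_3\rangle=D_4$.

\begin{lem}\label{lem:NS}
Let $B$ be a supersingular abelian surface over $k$.
\begin{enumerate}
\item $\NS(B)\cong\Lambda_1$ if $B$ is superspecial, and $\NS(B)\cong\Lambda_2$ otherwise.
\item Suppose $B$ is superspecial, so that $[2]$ has leading term $w\mapsto M'w^{(4)}$ with $M'$ invertible. The fixed vectors of this map form an $\bF_4$-structure on $\Lie(B)$. Its five $\bF_4$-rational lines are the lines stable under the map, and they are also the tangent lines of the elliptic curves on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are well known. Let $E_0$ be the supersingular elliptic curve. Then $\End(E_0)$ is the Hurwitz order $\mathfrak O$, acting on $\Lie(E_0)$ through $\mathfrak O/\mathfrak P=\bF_4$. The lattice $\NS(E_0^2)$ consists of the Hermitian $2\times2$ matrices over $\mathfrak O$, with self-intersection $2\det$. So it is $\Lambda_1$.

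A non-superspecial $B$ is $E_0^2/\alpha_2$, where the tangent line of $\alpha_2$ is not $\bF_4$-rational \cite{Oort}. As $\alpha_2$ has prime order, a line bundle descends to $B$ if and only if its Hermitian matrix kills $\alpha_2$ \cite[Section 23]{Mum}, that is, vanishes modulo $\mathfrak P$. These matrices form $2\Lambda_1^\vee$. Pull-back doubles the intersection form, so $\NS(B)\cong\Lambda_1^\vee(2)\cong\Lambda_2$.

In (2) we may assume $M'=1$ by Lang's theorem, and then the stable lines are the five rational ones. The tangent line of an elliptic curve is stable. The curve $0\times E_0$ and the graphs of endomorphisms of $E_0$ provide five distinct tangent lines.
\end{proof}

\section{Smooth models of K3 surfaces}\label{sec:K3}

In this section $X$ is any K3 surface over $K$ with potential good reduction. Let $L\subset H^2(X)$ be the Picard lattice of the geometric special fiber of a smooth model over a finite extension. By Lemma \ref{lem:sp}(2), $L$ does not depend on the model, and so it is stable under $\Gamma$. It contains $\Pic(X_{\overline K})$.

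We use two known results. The hypothesis $(\star)$ of \cite{LM} and \cite{CLL} holds because $X$ has potential good reduction. Let $H$ be an ample divisor on $X$.

\begin{itemize}
\item[(F1)] (\cite[Propositions 4.2 and 4.5]{LM}.) A curve of negative $H$-degree in the special fiber of a smooth model can be flopped: there is a contraction of this curve alone, and another smooth model with a contraction of one curve onto the same space. After finitely many such flops, $H$ is nef on the special fiber.

\item[(F2)] (\cite[Theorem 1.3]{LM}, \cite[Theorems 1.4 and 1.5]{CLL}.) Suppose $H^2(X)$ is unramified. Then over a finite unramified extension there is a smooth model on whose special fiber $H$ is nef. Contracting the curves of $H$-degree $0$ gives the base change of a flat projective model $\cP$ of $X$ over $\cO$. Let $Y$ be the minimal resolution of $\cP_k$, and $W$ the Weyl group of its geometric exceptional curves. Identify $H^2(Y)$ with $H^2(X)$ by the smooth model. The two actions of $\gamma\in\Gamma$ satisfy $\gamma_X=\alpha(\gamma)\gamma_Y$ for a cocycle $\alpha\colon\Gamma\to W$, and $X$ has good reduction if and only if $\alpha$ is a coboundary.
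\end{itemize}

Recall also that on a K3 surface the roots orthogonal to a nef and big class form a finite root system, and the $(-2)$-curves orthogonal to that class are a basis of it.

\begin{prop}\label{prop:K3}
\begin{enumerate}
\item $X$ has good reduction if and only if $H^2(X)$ is unramified and no root of $L$ is orthogonal to $L^\Gamma$.
\item The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has a smooth projective model.
\item[(ii)] $X$ has a smooth model that is a scheme.
\item[(iii)] $H^2(X)$ is unramified and no root of $L$ is orthogonal to $\Pic(X)$.
\end{itemize}
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $X$ has a smooth model, then $H^2(X)$ is unramified. The special fiber is projective over $k$, and an ample class lies in $L^\Gamma$ and is orthogonal to no root.

Conversely, apply (F2), and let $R$ be the system of roots orthogonal to $H$. Some element of $L^\Gamma$ is orthogonal to no element of $R$, so all $\gamma_X$ preserve a common positive system in $R$. Choose $w\in W$ carrying it to the system of effective roots, which all $\gamma_Y$ preserve. Then $w\gamma_Xw^{-1}\gamma_Y^{-1}$ is an element of $W$ preserving a positive system, hence is trivial. So $\alpha$ is a coboundary.

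(2) Assume (iii). The hyperplanes orthogonal to roots are locally finite in the positive cone of $L$, so some ample $H\in\Pic(X)$ lies on none of them. Then nothing is contracted in (F2), and $\cP$ is smooth. This proves (i), and (i) implies (ii).

Now let $\cX$ be a smooth scheme model, and suppose that a root $r$ is orthogonal to $\Pic(X)$. Let $\Sigma$ be the set of $(-2)$-curves on $Y=\cX_{\overline k}$. The reflections in these curves are Coxeter generators of the Weyl group of $Y$. For $I\subset\Sigma$, let $W_I$ be the subgroup generated by the reflections in the members of $I$. As in any Coxeter group, $\bigcap_{C\in\Sigma}W_{\Sigma\setminus\{C\}}$ is trivial. We obtain a contradiction by showing that the reflection $s_r$ lies in $W_{\Sigma\setminus\{C\}}$ for every $C$.

Choose an affine open $\cU\subset\cX$ meeting the image of $C$. By Goodman's theorem \cite{Goo}, the complement of an affine open subset of a smooth projective surface supports an effective ample divisor. Summing conjugates, we get such a divisor $H$ on $X$ with support $X\setminus\cU_K$. Pass to the strict henselization of $\cO$, and apply (F1) to reach a model $\cX^+$ on which $H$ is nef. Each flopped curve is a $(-2)$-curve contained in the closure of $H$, so it is disjoint from $\cU$. Hence $\cU$ is open in all the successive models, and we identify their special fibers with $Y$ through $\cU_k$.

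For a flop in $C'$, a class orthogonal to $C'$ comes from the common contraction. So the two identifications of $\Pic(Y)$ with $L$ agree on $C'^\perp$, and they differ by $1$ or $s_{C'}$. Therefore on $\cX^+$ the class $r$ becomes $w(r)$ for some $w\in W_{\Sigma\setminus\{C\}}$, and $w(r)$ is orthogonal to the nef and big specialization $H^+$ of $H$.

Take a function on $\cU$ that is not constant on $C\cap\cU$. For large $n$, this function and $1$ are sections of $\cO(nH)$ on $\cX^+$, and they are independent on $C$. So $H^+\cdot C>0$. It follows that $s_{w(r)}\in W_{\Sigma\setminus\{C\}}$, and hence $s_r\in W_{\Sigma\setminus\{C\}}$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

By Proposition \ref{prop:K3}, our task is to construct a potential reduction of $\Km(A)$ and to find the roots of $L$. Both problems are insensitive to extensions of $K$. In Sections \ref{subsec:compactify}--\ref{subsec:exceptional} we therefore take $X=\Km(A)$, pass to the strict henselization so that $k$ is algebraically closed, and replace $K$ by finite extensions whenever convenient. In particular we assume $V\subset A(K)$. The inversion is denoted by $\iota$, and a bar denotes reduction modulo $\fp$.

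\subsection{Compactifying an affine model}\label{subsec:compactify}

The next proposition shows that it is enough to construct an affine piece of the model. Its proof rests on the classical lower bound for the degree of a non-ruled surface.

\begin{prop}\label{prop:compactify}
Let $X'$ be an RDP K3 surface over $K$, and $H$ an effective ample Cartier divisor on it. Let $\cS=\Spec B$ be flat and of finite type over $\cO$, with $\cS_K=X'\setminus H$. Suppose that $\cS_k$ is integral and birational to a K3 surface $Y$. Then $\cS$ is open in a flat projective model $\cP$ of $X'$ whose special fiber is an RDP K3 surface.
\end{prop}

\begin{proof}
Replacing $H$ by a multiple, we may assume that $H$ is very ample and that $R=B\cap H^0(X',\cO(H))$ generates the $\cO$-algebra $B$. The module $R$ spans $H^0(X',\cO(H))$, which has dimension $n+1$ where $H^2=2n-2$. It is finitely generated: this can be checked over the completion $\hat\cO$, where it holds because the noetherian domain $B\otimes\hat\cO$ is $\varpi$-adically separated.

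Let $\cP'$ be the closure of $X'$ in $\bP(R)=\bP^n_\cO$. The open subscheme where the section $1\in R$ does not vanish is $\cS$. The closure $Z$ of $\cS_k$ is a component of $\cP'_k$. It lies in no hyperplane, because $R/\varpi R\to B/\varpi B$ is injective.

We claim that $\deg Z\geq2n-2$. Let $Y'\to Z$ be a resolution. It dominates $Y$, so $K_{Y'}$ is effective. By Bertini's theorem, the pull-back $C\subset Y'$ of a general hyperplane is an integral curve. The line bundle $\cL=\cO_C(C)$ has $h^0(\cL)\geq n$, and $\omega_C\otimes\cL^{-1}=\cO_C(K_{Y'})$ has a nonzero section. Multiplication of sections on $C$ has no zero divisors, so as in the proof of Clifford's theorem
\[ h^0(\cL)+h^0(\omega_C\otimes\cL^{-1})\leq h^0(\omega_C)+1. \]
With Riemann--Roch this gives $\deg Z=\deg\cL\geq2h^0(\cL)-2\geq2n-2$.

Since $\cP'_k$ has degree $2n-2$, it has no component other than $Z$. Let $\cP$ be the normalization of $\cP'$. The schemes $X'$ and $\cS$ are normal (the latter has normal generic fiber and reduced special fiber), so they are open in $\cP$. The fiber $\cP_k$ is irreducible, is generically reduced, and has no embedded points. So it is integral, and its Hilbert polynomial is $m^2H^2/2+2$.

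Let $g\colon Y'\to\cP_k$ be a resolution, $H'=g^*\cO(1)$, and $\mathcal F=g_*\cO_{Y'}/\cO_{\cP_k}$. Compute $\chi(Y',mH')-\chi(\cP_k,\cO(m))$ by Riemann--Roch and by the Leray spectral sequence. This gives
\[ -\tfrac m2\,K_{Y'}\cdot H'=\chi(\mathcal F(m))-\operatorname{length}R^1g_*\cO_{Y'}. \]
The coefficient of $m$ is $\leq0$ on the left and $\geq0$ on the right. Hence $K_{Y'}\cdot H'=0$ and $\mathcal F$ has finite length. Thus $g$ contracts every exceptional curve of $Y'\to Y$, and we may take $Y'=Y$. The normalization of $\cP_k$ is then a contraction of $(-2)$-curves on $Y$, so it has only rational double points and $R^1g_*\cO_Y=0$. The formula now gives $\mathcal F=0$, that is, $\cP_k$ is normal.
\end{proof}

\subsection{Overview of the construction}\label{subsec:overview}

Choose local coordinates $w_0=(u_0,v_0)$ on $\cA$ vanishing on the zero section. Choose an affine neighborhood $\cU_0$ of the zero section such that $w_0\colon\cU_0\to\bA^2_\cO$ is \'etale and the origin is the only zero of $w_0$ on $\cU_{0,k}$. We may assume that $\cU_0$ is the preimage of the complement of an ample Cartier divisor on $\cA/\iota$.

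\begin{defn}
A \emph{chart} is a pair $(w,\lambda)$ as follows.
\begin{itemize}
\item $w=(u,v)$ is obtained from $w_0$ by a polynomial automorphism of $\bA^2_K$ fixing the origin, and $u_0,v_0\in\cO[u,v]$.
\item $\lambda$ is $1$ or a nonzero element of $\fp$.
\item In the coordinates $w$, the formal group law $F=(F_1,F_2)$ and the series $f=(f_1,f_2)=\lambda^{-1}[2]$ have coefficients in $\cO$.
\end{itemize}
\end{defn}

We have $\lambda f(F(w,w'))=F(\lambda f(w),\lambda f(w'))$. Hence $\bar f$ is a homomorphism from $\bar F$ to itself if $\lambda=1$, and to the additive law if $\lambda\in\fp$. Its linear part is $\beta w$, where $\beta=\overline{2/\lambda}$. If $\beta=0$, then $\bar f$ factors through Frobenius, so it is a series $Mw^{(2)}+\cdots$ in $u^2,v^2$. We regard $M$ as the semilinear map $w\mapsto Mw^{(2)}$.

The chart is \emph{degenerate} if $\beta=0$, the map $M$ is nilpotent, and $k[[u,v]]/(\bar f)$ has length $16$. The chart $(w_0,1)$ is degenerate, since $\cA_k$ has $2$-rank $0$.

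\begin{prop}\label{prop:chart}
There is a non-degenerate chart in which $\lambda\in\fp$, $u_0,v_0\in\fp[u,v]$, the law $\bar F$ is additive, the coefficients of $F$ and $f$ tend to $0$, and $\bar f$ has one of the forms
\begin{align*}
\textup{(I)}\quad&\bar f=\beta w+Mw^{(2)}+M'w^{(4)}, &&\det M'\neq0,\\
\textup{(II)}\quad&\bar f=(\beta u+a_1v^2+a_2v^4+a_4v^8,\ \beta v+u^2+b_1v^2), &&a_4\neq0.
\end{align*}
The form is \textup{(I)} if $\cA_k$ is superspecial and $\cA$ is not exceptional, and \textup{(II)} otherwise.
\end{prop}

In such a chart, $\bar f$ is an endomorphism of $\mathbb G_a^2$ of degree $16$. Hence the quotient $\hat\cO\langle u,v\rangle/(f)$ of the ring of restricted power series is finite flat of rank $16$. Its generic fiber is the part of $A[2]$ in the polydisc $|u|,|v|\leq1$. So this polydisc contains all of $V$, and reduction of coordinates is a surjective homomorphism $V\to(\ker\bar f)(k)$.

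\begin{defn}\label{def:V0}
$V_0$ is the kernel of this homomorphism, that is, the set of points of $V$ with $|u|,|v|<1$.
\end{defn}

The order of $V_0$ is the length of $k[[u,v]]/(\bar f)$. It is $1$ if $\beta\neq0$, and $4$, $8$ or $16$ if $\beta=0$.

Let $\pi\colon A\dashrightarrow X$ be the quotient map, and let $e_t$ ($t\in V$) be the exceptional curves of $X\to A/\iota$. There is an orthogonal decomposition
\begin{equation}\label{eq:H2}
H^2(X)=\bigoplus_{t\in V}\bQ_l\,e_t\ \oplus\ \pi_*H^2(A),
\end{equation}
and $\pi^*\pi_*=2$, so that $\pi_*$ doubles the intersection form. For $P\subset V$ we write $\bQ^P=\bigoplus_{t\in P}\bQ e_t$.

\begin{prop}\label{prop:L}
$X$ has potential good reduction, and its lattice $L$ has the following properties.
\begin{enumerate}
\item $L\otimes\bQ=\bQ^V\oplus\pi_*(N\otimes\bQ)$.
\item The roots of $L$ in $\bQ^V$ form an orthogonal union of irreducible root systems $R_P$, one for each coset $P$ of $V_0$, and $R_P$ spans $\bQ^P$. The type of $R_P$ is $A_1$, $D_4$, $D_8$, $E_8$ or $D_{16}$.
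\item $L\cap\pi_*H^2(A)=\pi_*Q$. This lattice is isomorphic to $\Lambda_2$ for form \textup{(I)}, and to $\Lambda_1$ for form \textup{(II)}.
\end{enumerate}
\end{prop}

It follows that $V_0$ and $Q$ do not depend on any choices, and that they are stable under the Galois group of the original ground field.

\subsection{Explicit computation of the rescaling}\label{subsec:rescale}

We prove Proposition \ref{prop:chart}. Start from a degenerate chart. Suppose that $u,v$ are given positive weights $n_1,n_2$, and that $\bar f_i$ has weighted order $n_i+d$ for $i=1,2$, where $d>0$. For $0\neq\epsilon\in\fp$, replace $(u,v,\lambda)$ by
\[ (\epsilon^{-n_1}u,\ \epsilon^{-n_2}v,\ \epsilon^d\lambda). \]
The coefficient of a monomial of weight $m$ is multiplied by $\epsilon^{m-n_i-d}$ in $f_i$, and by $\epsilon^{m-n_i}$ in $F_i$. The finitely many coefficients of $f_i$ with $m<n_i+d$ lie in $\fp$, and they include $2/\lambda\neq0$. After extending $K$, we choose $\epsilon$ so that all of them stay integral and at least one becomes a unit. The new $\bar f$ is then the leading form of the old one plus terms of lower weight, which are not all zero.

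\subsubsection{Case $M=0$}\label{subsub:I}
Here $\bar f$ factors through Frobenius twice, so it is a series $M'w^{(4)}+\cdots$ in $u^4,v^4$. As the length is $16$, the matrix $M'$ is invertible. Take $(n_1,n_2,d)=(1,1,3)$. The new $F$ is integral with additive reduction. So the new $\bar f$ consists of additive polynomials, and it has form (I) with $(\beta,M)\neq(0,0)$.

\subsubsection{Case $M\neq0$}\label{subsub:II}
Take $(n_1,n_2,d)=(3,1,5)$. We first adjust the coordinates. Since $M$ is nilpotent, a linear change gives $\bar f\equiv(0,u^2)$ modulo $(u^2,v^2)^2$. Replacing $u$ by $u+c_2v^2+c_3v^3$ for suitable $c_2,c_3\in\cO$, we get
\[ \bar f_2=u^2+(\text{weight}>6). \]
Thus $u^2$ is divisible by $v^8$ modulo $\bar f_2$. Since $\bar f_1\in(u^2,v^2)^2$ and the length is $16$, it follows that
\[ \bar f_1=a_4v^8+a'u^2v^2+(\text{weight}>8),\qquad a_4\neq0. \]

Next replace $u$ by $u-sv^2-tv$. The new $f$ is $(f_1-\lambda sf_2^2-tf_2,\ f_2)$ evaluated at $(u+sv^2+tv,v)$. Let $P_1\in\cO[s,t]$ be the coefficient of $u^2$ in its first component, and $P_2\in\cO[s,t]$ the coefficient of $v^4$ in its second. Then $\bar P_1=t$ and $\bar P_2(s,0)=s^2$. So the scheme $P_1=P_2=0$ is quasi-finite and flat over $\cO$ at the origin of its special fiber, and after extending $K$ it has a point with $s,t\in\fp$. With this choice the two coefficients vanish, and $\bar f$ is unchanged.

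Now rescale. Every nonlinear monomial of $F(w,w')$ involves both $w$ and $w'$. So the only ones of weight $\leq n_i$ in $F_i$ are $vv'$, $v^2v'$ and $vv'^2$ in $F_1$. In the new coordinates the coefficient of $vv'$ equals that of $v^2$ in $F_1(w,w)=\lambda f_1$, so it lies in $\fp$. Hence the new $F$ is integral, and
\[ \bar F=\bigl(u+u'+\kappa(v^2v'+vv'^2),\ v+v'\bigr) \]
for some $\kappa\in k$. This law is weighted homogeneous. Therefore the top weight part $u^2$ of the homomorphism $\bar f_2$ is itself a homomorphism to $\mathbb G_a$, which forces $\kappa=0$.

So $\bar F$ is additive, and $\bar f$ consists of additive polynomials. It has form (II), with $(\beta,a_1,a_2,b_1)\neq0$. This chart is not degenerate. Indeed, if $\beta=0$ and $M$ is nilpotent, then $a_1=b_1=0$, so $a_2\neq0$ and the length is $8$.

\subsubsection{Conclusion}
If $\cA_k$ is not superspecial, apply \ref{subsub:II} to $(w_0,1)$. If it is superspecial, apply \ref{subsub:I}. Then $\beta=\overline{2/\epsilon^3}$ and $M=\overline{\HW/\epsilon^2}$ are not both zero, so
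\begin{equation}\label{eq:epsilon}
|\epsilon|=\max\{|2|^{1/3},|c|^{1/2}\}.
\end{equation}
Suppose that $\beta=0$ and $M$ is nilpotent, say $Mw^{(2)}=(0,u^2)$. The length is $16$ if and only if $v^4$ does not occur in $\bar f_1$, that is, if and only if $\ker M$ is stable under $w\mapsto M'w^{(4)}$. By Lemma \ref{lem:NS}(2), the new chart is therefore degenerate exactly when $\cA$ is exceptional. In that case we apply \ref{subsub:II} to it.

In all cases the last rescaling gives $\lambda\in\fp$ and $u_0,v_0\in\fp[u,v]$, and makes the coefficients of $F$ and $f$ tend to $0$. This proves Proposition \ref{prop:chart}. \qed

\subsection{The special fiber and its Picard lattice}\label{subsec:fiber}

We prove Proposition \ref{prop:L}, except for one point that is postponed to Section \ref{subsec:exceptional}.

\subsubsection{The affine model}
Take the chart of Proposition \ref{prop:chart}, and put
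\[ \cU=\cU_0\times_{\Spec\cO[u_0,v_0]}\Spec\cO[u,v]. \]
This is a smooth affine $\cO$-scheme with $\cU_K=\cU_{0,K}$ and $\cU_k=\Spec k[u,v]$. The points of $V$ extend to sections of $\cU$. A regular function on $\cU_K$ extends to $\cU$ if and only if its expansion lies in $\cO[[u,v]]$. Since $F$ is integral, $\iota$ acts on $\cU$.

We have $\iota(w)=F(w,\iota(\lambda f(w)))$, and $\bar F$ is additive. Hence the operator $\delta=\lambda^{-1}(\iota^*-1)$ preserves $\cO[[u,v]]$, and
\begin{equation}\label{eq:delta}
\bar\delta=D:=\bar f_1\,\partial_u+\bar f_2\,\partial_v .
\end{equation}
Let $\cS=\cU/\iota=\Spec B$. Then $B/\varpi B$ is a subring of $k[u,v]^D$. Put $x=u^2$ and $y=v^2$, and write $\bar f=(\beta u+a,\ \beta v+b)$ with $a,b\in k[x,y]$. The invariants $u\,\iota^*u$, $v\,\iota^*v$ and $\lambda^{-1}(u\,\iota^*v+v\,\iota^*u)$ reduce to $x$, $y$ and $z=\beta uv+ub+va$. These satisfy
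\begin{equation}\label{eq:S}
z^2=G(x,y):=\beta^2xy+xb^2+ya^2 .
\end{equation}
Since $G_x=\bar f_2^{\,2}$ and $G_y=\bar f_1^{\,2}$, the singular points of this hypersurface are the images of the points of $\ker\bar f$. So $k[x,y,z]$ is normal. Its fraction field has index $2$ in $k(u,v)$, so it equals $k[u,v]^D$. Hence $S:=\cS_k$ is the surface \eqref{eq:S}.

\subsubsection{The singularities of $S$}
Translations by points of $\ker\bar f$ commute with $D$, so all singular points of $S$ are isomorphic to the one at the origin. We use the classification of normal double points in \cite[Section 24]{Lip}. Linear changes of $u,v$ are harmless, since $S=\bA^2/D$.
\begin{itemize}
\item If $\beta\neq0$, the origin is of type $A_1$.
\item If $\beta=0$ and $M$ is not nilpotent, we may assume $M=\operatorname{diag}(1,m)$ with $m\in\{0,1\}$. The cubic part $x^2y+mxy^2$ of $G$ has a simple factor, so the origin is a rational double point of type $D$.
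\item If $\beta=0$ and $M$ is nilpotent, then the length is $8$ by non-degeneracy, and $M\neq0$. We may assume that $a$ has no linear term and $b=x+\cdots$. The length being $8$ means that $y^2$ occurs in $a$. So $G=x^3+a'y^5+(\text{higher weight})$ with $a'\neq0$, and the origin is of type $E_8$.
\end{itemize}

\subsubsection{The curves at infinity}
For form (I), $G$ has degree $5$. The partial derivatives of its quintic part $G_5$ have no common zero on $\bP^1$, since $M'$ is invertible. So $G_5$ has five distinct zeros. Compactify $S$ to the sextic $z^2=t^6G(x/t,y/t)$ in $\bP(1,1,1,3)$. The right side is $t\,(G_5+t(\cdots))$. The boundary is therefore a smooth rational curve, on which the surface has five singular points, each with local equation $z^2=ts$. Resolving them gives six smooth rational curves with graph $\Delta_2$.

For form (II), \eqref{eq:S} is a Weierstrass equation over the $y$-line. Compactify it over $\bP^1$ using $t=1/y$, $x'=t^4x$ and $z'=t^6z$:
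\[ z'^2=x'^3+(b_1^2t^6+\beta^2t^7)x'+a_4^2t^3+a_2^2t^7+a_1^2t^9 . \]
The only singular point on the boundary is $t=x'=z'=0$. It is of type $D_4$, since $x'^3+a_4^2t^3$ has three distinct factors. After resolving it, the boundary consists of a fiber of type $\tilde D_4$ and the zero section. These are six smooth rational curves with graph $\Delta_1$.

Both compactifications have only rational double points, trivial dualizing sheaf and $H^1(\cO)=0$. So the minimal resolution of $S$ is the complement of six $(-2)$-curves in a K3 surface $Y$.

The lattice $\Lambda$ spanned by these six curves is primitive in $\Pic(Y)$. For $\Delta_1$ this follows from \eqref{eq:maximal}. For $\Delta_2$, the classes of $\Lambda^\vee/\Lambda$ are represented by the half-sums of an even number of leaves. So a proper even overlattice would contain a half-sum of four leaves, which is a root. By Riemann--Roch this root would be effective. That is impossible, because a sum of four disjoint $(-2)$-curves is the only member of its linear system.

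\subsubsection{The lattice $L$}
By Proposition \ref{prop:compactify}, $\cS$ is open in a projective model $\cP$ of $A/\iota$ whose special fiber is an RDP K3 surface. By Artin's simultaneous resolution theorem \cite{Art}, after extending $K$ there is a smooth model $\cX$ of $X$ with a morphism $\cX\to\cP$ that is the minimal resolution on each fiber. Thus $X$ has potential good reduction, and $\cX_k=Y$.

The singular points of $S$ correspond to the cosets $P$ of $V_0$. For $t\in P$, the curve $e_t$ specializes to a divisor supported over the corresponding point. So there are at least $\#P$ exceptional curves over that point. There are at most $16$ over all of $S$, since they are orthogonal to $\Lambda$ and $\operatorname{rank}L\leq22$. Hence the exceptional curves over the point span $\bQ^P$.

A root in $\bQ^V$ is orthogonal to the pull-back of an ample class of $\cP_k$. So it belongs to the root system of one singular point of $\cP_k$, and that point lies in $S$. This proves (2). It also shows that $L\cap\pi_*H^2(A)=\Lambda$.

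Write $\Lambda=\pi_*Q'$. Lemma \ref{lem:sp}(2) gives $\pi_*N\subset L$ and $\pi^*L\subset N$, so
\[ N\subset Q'\subset\tfrac12N . \]
This proves (1). It remains to show that $Q'=Q$.

Suppose $\cA_k$ is not superspecial. Then $Q'(2)\cong\Lambda_1$, and $N^\vee(2)\cong\Lambda_1$ by Lemma \ref{lem:NS}. The dual of $N^\vee(2)$ is $(\frac12N)(2)$, which contains the even lattice $Q'(2)$. So $Q'\subset N^\vee$ by \eqref{eq:maximal}, and equality holds because the discriminants agree.

Suppose $\cA_k$ is superspecial, so that $N\cong\Lambda_1$. The lattice $Q'^\vee\cong\Lambda^\vee(2)$ is even and contained in $N^\vee$. By \eqref{eq:maximal} it lies in $N$, that is, $Q'\supset N^\vee$. Comparing discriminants, the index is $1$ for form (I) and $2$ for form (II). So we are done unless $\cA$ is exceptional. In that case $\frac12[E]\notin N^\vee$ by \eqref{eq:maximal}, since the class of an elliptic curve is primitive and isotropic. The next lemma therefore completes the proof of Proposition \ref{prop:L}.

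\subsection{The exceptional case}\label{subsec:exceptional}

\begin{lem}
If $\cA$ is exceptional, then $\pi_*[E]\in2L$.
\end{lem}

\begin{proof}
We represent $[E]$ by a fiber of a map from the special fiber of a blow-up of $\cA$ to $\bP^1$, and show that on each component this map descends to the quotient by $\iota$.

\emph{Step 1: coordinates adapted to $E$.}
Take $\epsilon$ as in \eqref{eq:epsilon}, and let $\cA_1$ be the base change of $\cA$ to the Artinian $k$-algebra $\cO_1=\cO/\epsilon^2$. Its Hasse--Witt matrix is zero, so $[2]$ factors through Frobenius twice. Comparing degrees gives $\cA_1\cong\cA_1^{(4)}$. A high power of the Frobenius of $\cO_1$ factors through $k$, so by iterating we get $\cA_1\cong\cA_k\otimes_k\cO_1$. Hence the quotient map $\cA_k\to\cA_k/E$ extends to an $\iota$-equivariant morphism $q\colon\cA_1\to\cA_k/E$.

Let $\tau$ be a local parameter at the origin of $\cA_k/E$. Choose the initial coordinates so that $u_0\equiv q^*\tau\pmod{\epsilon^2}$. Then
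\begin{equation}\label{eq:u0}
\text{$\iota^*u_0-u_0$ is, modulo $\epsilon^2$, a power series in $u_0$ of order $4$.}
\end{equation}
Let $(u,v)=(u_0,v_0)/\epsilon$ and $\lambda=\epsilon^3$ be the chart of \ref{subsub:I}. The line $u=0$ is both the kernel and the image of $M$, and it is stable under $w\mapsto M'w^{(4)}$. So $\bar f=(\bar mu^4,\bar h^2)$, where $h=c_0u+c_1u^2+c_2v^2\in\cO[u,v]$ and $m,c_0,c_2$ are units. Formula \eqref{eq:delta} holds in this chart as well, and gives
\begin{equation}\label{eq:congr}
\delta u\equiv mu^4,\qquad\delta v\equiv h^2,\qquad\delta h\equiv c_0mu^4\pmod\varpi .
\end{equation}
Keeping the element $\varpi$, adjoin $\theta=\varpi^{1/5}$ to $K$ and put $\rho=\epsilon\theta$. Then $|\epsilon^2|\leq|\varpi\epsilon|<|\rho|<|\epsilon|$.

\emph{Step 2: a formula for $\pi_*[E]$.}
Let $\cA'$ be the blow-up of $\cA$ along $q^{-1}(0)\otimes\cO/\rho$. Near a point of $E$ the center has ideal $(\tilde u,\rho)$, where $\tilde u$ is a local lift of $q^*\tau$. Two lifts differ by a multiple of $\epsilon^2\in\fp\rho$. So the maps $(\tilde u:\rho)$ glue on the special fiber to an $\iota$-invariant morphism
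\[ \xi\colon\cA'_k=\cA_k\cup(E\times\bP^1)\to\bP^1, \]
which is constant on $\cA_k$ and is the projection on $E\times\bP^1$. By Lemma \ref{lem:sp}(1) applied to $\cA'\to\cA$, we have $c(\xi^*\cO(1))=[E]$.

Choose a normal projective $\cO$-scheme $\cZ'$ with birational morphisms to $\cX$ and to $\cA'/\iota$. Let $\cZ$ be its normalization in $K(A)$. It maps to $\cA'$, and it has an $\iota$-invariant morphism $g$ to $\cX$. By Lemma \ref{lem:sp}(1),
\[ \pi_*[E]=\sum_Z m_Z\,g_*\bigl(c_1(\xi^*\cO(1))\cap[Z]\bigr), \]
where $Z$ runs over the components of $\cZ_k$ and $m_Z$ is the multiplicity of $Z$.

Components on which $\xi$ is constant contribute $0$. Two components exchanged by $\iota$ contribute equally. Suppose then that $\iota Z=Z$ and that $\xi|_Z$ is not constant. Let $Z'\subset\cZ'$ be the image of $Z$. We have $m_Z\,[k(Z):k(Z')]=2m_{Z'}$. So the contribution of $Z$ lies in $2L$, provided that $\xi|_Z\in k(Z')$.

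Let $|\cdot|$ be the absolute value on $K(A)$ defined by $Z$. Its center on $\cA$ is an $\iota$-stable point of $E$, hence the generic point of $E$ or the origin. Therefore $|u_0|=|\rho|$, and $\xi|_Z$ is the residue of $u_0/\rho$. It suffices to find $\phi\in K(A)^*$ with
\begin{equation}\label{eq:goal}
|\iota^*\phi/\phi-1|>|\iota^*u_0/u_0-1| .
\end{equation}
Indeed, write $u_0=\psi_0+\psi_1\phi$ with $\psi_0,\psi_1\in K(X)$. Then $\psi_1=(\iota^*u_0-u_0)/(\iota^*\phi-\phi)$, so $|\psi_1\phi|<|u_0|$. Hence $\xi|_Z$ is the residue of $\psi_0/\rho\in K(X)$.

\emph{Step 3: choice of $\phi$.}
If the center is the generic point of $E$, take $\phi=v_0$. The left side of \eqref{eq:goal} is $1$, and the right side is less than $1$ by \eqref{eq:u0}.

Assume now that the center is the origin. Then $|u_0|,|v_0|<1$, so a function in the local ring of $\cA$ is bounded by the supremum of the terms of its expansion.

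Suppose $|v_0|>|\epsilon|$, and take $\phi=v_0$. In $\iota^*v_0-v_0=\epsilon^4\delta v$ the term in $v_0^4$ has unit coefficient and dominates all others. So the left side of \eqref{eq:goal} is $|v_0|^3$. In $\iota^*u_0-u_0=\epsilon^4\delta u$, the terms of degree $\leq3$ are bounded by $|\varpi\epsilon||v_0|^3$, by \eqref{eq:congr}. By \eqref{eq:u0}, each remaining term is bounded by $|\rho|^4$ or by $|\epsilon^2||v_0|^4$. All three bounds are less than $|\rho||v_0|^3$, so \eqref{eq:goal} holds.

Suppose $|v_0|\leq|\epsilon|$. Then $|u|=|\theta|$ and $|v|\leq1$, so the errors in \eqref{eq:congr} are at most $|\theta|^5$. In particular $|\delta u/u|=|\theta|^3$, and we need $|\delta\phi/\phi|>|\theta|^3$. If $|h|<|\theta|$, take $\phi=h$, for which $|\delta h|=|\theta|^4$. If $|h|\geq|\theta|$, take $\phi=v$, for which $|\delta v|=|h|^2\geq|\theta|^2$.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:main}}

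We return to the original field $K$ and to $X=\Km(A_T)$. A point of $T$ identifies $X$ with $\Km(A)$ over a finite extension. So Proposition \ref{prop:L} holds with $T$ in place of $V$, and with $V_0$-orbits in place of cosets. With this change, \eqref{eq:H2} is $\Gamma$-equivariant. Since $H^2(A)$ is unramified, $H^2(X)$ is unramified if and only if (a) holds. Moreover
\begin{align*}
L^\Gamma\otimes\bQ&=(\bQ^T)^\Gamma\oplus\pi_*(\NS(\cA_k)\otimes\bQ),\\
\Pic(X)\otimes\bQ&=(\bQ^T)^\Gamma\oplus\pi_*(\NS(A)\otimes\bQ).
\end{align*}
By Proposition \ref{prop:K3}, we have to decide when a root $r$ of $L$ is orthogonal to one of these two spaces.

We first show that such a root lies in one summand of \eqref{eq:H2} (compare the results on embeddings of Kummer lattices in \cite[Section 3]{Mat24}). Write $r=r_1+\pi_*r_2$ with $r_1=\sum c_te_t$. Since $r\cdot e_t\in\bZ$, we have $c_t\in\frac12\bZ$. For each affine hyperplane $J\subset T$, the class $\frac12\sum_{t\in J}e_t$ lies in $\Pic(X_{\overline K})\subset L$ \cite{Nik}. Hence $\{t\mid c_t\notin\bZ\}$ meets every $J$ in an even number of points, so it is empty or has at least four elements. Thus $r_1=0$ or $r_1^2\leq-2$. On the other hand $r_2$ is orthogonal to an ample class, so $r_2=0$ or $r_2^2<0$. Therefore $r_1=0$ or $r_2=0$.

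By Proposition \ref{prop:L}(3), the roots with $r_1=0$ are the vectors $\pi_*r_2$ with $r_2\in Q$ and $r_2^2=-1$. They give condition (c) for the first space, and condition (c$'$) for the second.

The roots with $r_2=0$ are the elements of the systems $R_P$. Let $\Gamma_P$ be the stabilizer of $P$. The projection of $(\bQ^T)^\Gamma$ to $\bQ^P$ is $(\bQ^P)^{\Gamma_P}$. We check that no root of $R_P$ is orthogonal to this space if and only if (b) holds for $P$.
\begin{itemize}
\item If $\#P=1$, both conditions always hold.
\item If $\#P=4$, then $R_P$ has type $D_4$, so it consists of the $\pm e_t$ and the sixteen vectors $\frac12\sum_{t\in P}\pm e_t$. One of these is orthogonal to the invariants if and only if all $\Gamma_P$-orbits in $P$ have even size, that is, if and only if there is no fixed point.
\item Let $\#P\geq8$. If no root is orthogonal to the invariants, then $\Gamma_P$ preserves a Weyl chamber, so it acts by diagram automorphisms. The diagram $E_8$ has no nontrivial automorphism, and that of $D_8$ or $D_{16}$ has determinant $-1$. But $\Gamma_P$ permutes the $e_t$ by affine transformations of $\bF_2^3$ or $\bF_2^4$, and these are even permutations. So $\Gamma_P$ acts trivially on $P$. The converse is clear.
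\end{itemize}
This proves Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:untwisted}]
If $\#V_0\geq8$, every coset of $V_0$ is $\Gamma$-stable, so (b) says that $\Gamma$ acts trivially on $V$. If $\#V_0=4$, then (b) says that $V\to V/V_0$ has an equivariant set-theoretic section $s$. Given $s$, let $\sigma$ be the sum of its values on the three nonzero cosets. Then $0\mapsto0$ and $P\mapsto s(P)+\sigma$ ($P\neq0$) define an equivariant linear section.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:negative}]
Deleting any vertex from $\Delta_i$ leaves a diagram of finite or affine type. Hence the six vertices form a system of simple roots for the set of all roots of $\Lambda_i$, and the chamber they define lies in the closure of one half of the positive cone \cite[Section 5.10]{Kac}.

(1) Suppose (c) holds. Then $\Gamma$ preserves a Weyl chamber of $Q(2)$ in the positive cone, and so permutes its six simple roots. The determinant of $H^2(A)=(\bigwedge^2H^1)(1)$ is trivial, so these permutations are even. Thus $\Gamma$ acts on $N$ through the alternating group $\mathfrak A_5$ for form (I), and through $\mathfrak A_3$ for form (II).

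Let $B=\cA_k$ if this surface is superspecial. Otherwise let $B$ be its quotient by its unique subgroup $\alpha_2$, which is superspecial \cite{Oort}. The group $\Gamma$ acts semilinearly on the $\bF_4$-structure of Lemma \ref{lem:NS}(2). So it permutes the five lines through $\mathrm{P\Gamma L}_2(\bF_4)=\mathfrak S_5$, and an element acts evenly if and only if it fixes $\bF_4$. It suffices to show that all elements act evenly.

For form (II), $\Gamma$ acts on $\NS(B_{\overline k})$ through a group of odd order. The same then holds for its action on the elliptic curves and on their tangent lines. For form (I) we have $Q=N^\vee$. The five vectors \eqref{eq:Ei} lie in $Q^\vee=N$ and in the closure of the chamber. In $N$ they are isotropic, with mutual products $1$. So they are the classes of five elliptic curves with distinct tangent lines, and $\Gamma$ permutes these evenly.

(2) Suppose (c$'$) holds over some finite extension. Then $h$ is orthogonal to no root of $N^\vee(2)$, so it lies in the interior of a chamber. Let $\omega_1,\dots,\omega_6$ be the basis dual to the simple roots; all products $\omega_i\cdot\omega_j$ are nonnegative. Since $h/2$ lies in the dual of $N^\vee(2)$, we have $h/2=\sum n_i\omega_i$ with integers $n_i\geq1$. The square of $h/2$ in $N^\vee(2)$ is $h^2/2$, so $h^2/2\geq(\sum\omega_i)^2$.

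In the superspecial case the graph is $\Delta_2$, and $\sum\omega_i=7C_0+3(C_1+\dots+C_5)$ has square $22$. Otherwise the graph is $\Delta_1$. Then $\sum\omega_i$ has coefficient $21$ at the center, $10$ on each short arm, and $13,6$ along the long arm, and its square is $70$.
\end{proof}

\section{Examples}

We illustrate conditions (c) and (c$'$), beginning with products.

Let $A=E_1\times E_2$, where both curves have supersingular reduction. The matrix $\HW$ is diagonal, so $\cA$ is not exceptional and $Q=N^\vee$. We have $N=U\oplus\Hom(E_{1,\overline k},E_{2,\overline k})$, where a homomorphism $\psi$ has square $-2\deg\psi$. The vectors of square $-1$ in $N^\vee$ orthogonal to $U$ are the $\psi/2$ with $\deg\psi=2$. So (c) says that no geometric isogeny of degree $2$ is orthogonal to $\Hom(E_{1,k},E_{2,k})$, and (c$'$) says the same for $\Hom(E_1,E_2)$. In the Hurwitz order, the elements of degree $2$ are the $\pm\alpha\pm\alpha'$ with $\alpha\neq\alpha'$ in $\{1,\mathbf i,\mathbf j,\mathbf k\}$.

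\begin{example}[Rational $2$-torsion is not enough]
Let $E$ be the curve $y^2+y=x^3$ over $K=\bQ_2(E[2])=\bQ_2(\zeta_3,2^{1/3})$, and let $E'$ be its unramified quadratic twist. Here $k=\bF_4$, and the Frobenius endomorphisms of $E_k$ and $E'_k$ are $-2$ and $2$. So $\End(E_k)$ has rank $4$ and $\Hom(E_k,E'_k)=0$. All $2$-torsion points of $E\times E$ and of $E\times E'$ are rational. Nevertheless $\Km(E\times E)$ has good reduction over $K$, while $\Km(E\times E')$ does not.
\end{example}

\begin{example}[Scheme models for squares]
Let $A=E\times E$, and enlarge $K$ so that $\Gamma$ acts trivially on $V$ and $N$. Then $\Km(A)$ has good reduction. If $\End(E)=\bZ$, there is no smooth scheme model, because $\mathbf i+\mathbf j$ is orthogonal to $1$.

If $\End(E)=\bZ[\sqrt{-n}]$, then $\sqrt{-n}$ reduces to $x\mathbf i+y\mathbf j+z\mathbf k$ with integers satisfying $x^2+y^2+z^2=n$. Condition (c$'$) says that $|x|,|y|,|z|$ are distinct. So there is no smooth scheme model for $n=1,2,3$, and there is a smooth projective model for $n=5$.
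\end{example}

\begin{example}[A Jacobian]
Let $A$ be the Jacobian of $y^2+y=x^5-x$ over $\bQ_2$. The curve has good reduction of $2$-rank $0$, so $\cA_k$ is supersingular. The polynomial $4x^5-4x+1$ is irreducible by its $2$-adic Newton polygon, and it has exactly three real roots. So its Galois group over $\bQ$ is $\mathfrak S_5$, which implies $\End(A_{\overline K})=\bZ$ by \cite{Zar}. By Corollary \ref{cor:negative}, $\Km(A)$ has good reduction over no totally ramified extension of $\bQ_2$, and it has a smooth scheme model over no finite extension at all.
\end{example}

\begin{thebibliography}{Mat24}

\bibitem[Art74]{Art}
M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem[CLL19]{CLL}
B.~Chiarellotto, C.~Lazda and C.~Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 469--514. Numbering as in arXiv:1701.02945.

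\bibitem[Goo69]{Goo}
J.~E.~Goodman, \emph{Affine open subsets of algebraic varieties and ample divisors}, Ann. of Math. (2) \textbf{89} (1969), 160--183.

\bibitem[Kac90]{Kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[LS23]{LS}
C.~D.~Lazda and A.~N.~Skorobogatov, \emph{Reduction of Kummer surfaces modulo $2$ in the non-supersingular case}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art. 10.

\bibitem[LM18]{LM}
C.~Liedtke and Y.~Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. \textbf{154} (2018), 1--35.

\bibitem[Lip69]{Lip}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Mat15]{Mat15}
Y.~Matsumoto, \emph{Good reduction criterion for K3 surfaces}, Math. Z. \textbf{279} (2015), 241--266.

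\bibitem[Mat23]{Mat23}
Y.~Matsumoto, \emph{Supersingular reduction of Kummer surfaces in residue characteristic $2$}, arXiv:2302.09535.

\bibitem[Mat24]{Mat24}
Y.~Matsumoto, \emph{Inseparable Kummer surfaces}, arXiv:2403.02770.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nik75]{Nik}
V.~V.~Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 278--293.

\bibitem[Oor75]{Oort}
F.~Oort, \emph{Which abelian surfaces are products of elliptic curves?}, Math. Ann. \textbf{214} (1975), 35--47.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Zar00]{Zar}
Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.

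\bibitem[Zha26]{Zhao}
T.~Zhao, \emph{The good reduction of generalized Kummer surfaces in the non-supersingular case}, arXiv:2608.06323.

\end{thebibliography}

\end{document}
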